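\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand*{\bN}{\mathbb{N}}
\newcommand*{\bQ}{\mathbb{Q}}
\newcommand*{\bZ}{\mathbb{Z}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\blank}{\texorpdfstring{\!\!\!}{}}

\begin{document}

\title[Macdonald structure constants with a hook factor]{Positivity of Macdonald structure constants\\ with a hook factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure constants of Macdonald polynomials are conjectured to be non-negative for $0 < q, t < 1$. We prove this when one factor is indexed by a hook and the other is arbitrary, by giving a subtraction-free Littlewood--Richardson rule. The same positivity follows for Jack polynomials with any parameter $\alpha > 0$. We also deduce Stanley's conjecture on coefficientwise positivity when one factor has degree at most three.
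\end{abstract}
\maketitle

\section*{Introduction}

\noindent Let $P_\lambda$ be the Macdonald symmetric function with parameters $q, t$ attached to a partition $\lambda$. These functions form a basis of the ring of symmetric functions over $\bQ(q, t)$, and we write
\begin{equation*}
P_\mu P_\nu = \sum_\lambda f^\lambda_{\mu\nu}(q, t)\, P_\lambda.
\end{equation*}
For $q = t$ the coefficients are the Littlewood--Richardson numbers $c^\lambda_{\mu\nu}$. Their positivity is expected to survive the deformation (\cite{GM20}, Conjecture~2.1).

\subsection*{Conjecture~1} --- \textit{For all $\lambda, \mu, \nu$ and all real $0 < q, t < 1$, we have $f^\lambda_{\mu\nu}(q, t) \geq 0$.}

\medskip
Positivity is known for special parameters: on the line $q = t$, on the line $q = 0$, and in the Jack limit for $\alpha = 1/2, 1, 2$ (see \cite{GM20}, Section~2 for references). For general parameters, the Pieri formulas settle the case where $\nu$ is a row or a column. Much of the later work concerns $c^\lambda_{\mu\nu} = 1$, where Stanley predicted a product formula; see \cite{Naq16}, and the introduction of \cite{Rem26} for a recently announced proof by Mickler. Once $c^\lambda_{\mu\nu} > 1$, the coefficients need not factor in this way. Already the triple $\mu = \nu = (2, 1)$, $\lambda = (3, 2, 1)$ has an intricate structure \cite{Mic26}, and the general rule of Yip \cite{Yip12} involves signs.

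In this note we treat all hooks $\nu$, with no restriction on $\lambda$, $\mu$ or the parameters. The numbers $c^\lambda_{\mu\nu}$ are unbounded in this family.

\subsection*{Theorem} --- \textit{Conjecture~1 holds whenever $\nu$ is a hook. In this case $f^\lambda_{\mu\nu}$ vanishes identically if $c^\lambda_{\mu\nu} = 0$, and is strictly positive on the square $0 \leq q, t < 1$ otherwise.}

\medskip
In fact we write $f^\lambda_{\mu\nu}$ as a sum over certain edges of a cube. Each summand is an explicit product of a monomial and of factors $(1 - q^r t^s)^{\pm 1}$ with $r, s \geq 0$ (Proposition~\ref{prop:rule}). Two ingredients come from earlier work. One is the expansion of a hook function as an alternating sum of products of a row and a column, which goes back to Kerov (see \cite{LS06}). The other is the row operators and Wronski relations of Noumi and Sano \cite{NS21}. We reprove both along the way. The new point is that an interlacing property allows one to carry out the cancellation in the alternating sum with positive weights.

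Now let $J_\lambda$ be the integral form of the Jack function with parameter $\alpha$, and put $g^\lambda_{\mu\nu}(\alpha) = \langle J_\mu J_\nu, J_\lambda \rangle_\alpha$. By \cite{KS97} this lies in $\bZ[\alpha]$. Here Stanley asks for more than positivity of the values (\cite{Sta89}, Conjecture~8.3).

\subsection*{Conjecture~2} --- \textit{The polynomial $g^\lambda_{\mu\nu}(\alpha)$ has non-negative coefficients.}

\medskip
Our rule gives the following.

\subsection*{Corollary} --- \textit{Let $\lambda$ and $\mu$ be arbitrary partitions.}

(i) \textit{If $\nu$ is a hook and $c^\lambda_{\mu\nu} \neq 0$, then $g^\lambda_{\mu\nu}(\alpha) > 0$ for all real $\alpha > 0$.}

(ii) \textit{Conjecture~2 holds whenever $|\nu| \leq 3$.}

\medskip
These are partial results. We prove neither conjecture for general $\nu$, and we do not prove Conjecture~2 for general hooks.

\subsection*{Notation and conventions} --- We follow \cite{Mac95}, Chapter~VI. In particular $e_k = P_{(1^k)}$ and $g_r = \frac{(t; q)_r}{(q; q)_r} P_{(r)}$, where $(x; q)_r = \prod_{i = 0}^{r - 1} (1 - q^i x)$. We write $\bN = \{0, 1, 2, \ldots\}$ and $\Delta(x) = \prod_{i < j} (x_i - x_j)$. For $d \in \bN^N$ we put $|d| = \sum_i d_i$ and $q^d x = (q^{d_1} x_1, \ldots, q^{d_N} x_N)$. Every partition $\mu$ has $\mu_0 = \infty$.

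\section{Preliminaries}

\subsection{Pieri formulas} \label{sec:pieri} --- By \cite{Mac95}, VI (6.24) we have
\begin{equation} \label{eq:pieri}
g_r P_\mu = \sum_\kappa \varphi_{\kappa/\mu} P_\kappa, \qquad e_k P_\kappa = \sum_\lambda \psi'_{\lambda/\kappa} P_\lambda,
\end{equation}
where $\kappa/\mu$ runs through the horizontal $r$-strips and $\lambda/\kappa$ through the vertical $k$-strips. For a cell $s \in \lambda$ with arm length $a$ and leg length $l$, put
\begin{equation*}
b_\lambda(s) = \frac{1 - q^a t^{l + 1}}{1 - q^{a + 1} t^l},
\end{equation*}
and put $b_\lambda(s) = 1$ for $s \notin \lambda$. Then $\varphi_{\kappa/\mu}$ is the product of $b_\kappa(s)/b_\mu(s)$ over the cells in the columns that meet $\kappa/\mu$. Similarly, $\psi'_{\lambda/\kappa}$ is the product of $b_\lambda(s)/b_\kappa(s)$ over the cells whose column meets $\lambda/\kappa$ and whose row does not. Both are positive for $0 \leq q, t < 1$, and equal to $1$ at $q = t = 0$.

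\subsection{\blank} We need a second expression for these coefficients. Take variables $x = (x_1, \ldots, x_N)$. For $d \in \bN^N$ and $\eps \in \{0, 1\}^N$, set $z_i = q^{d_i} t^{\eps_i} x_i$ and
\begin{gather*}
\Phi_d = \prod_{i, j = 1}^N \frac{(t x_i/x_j; q)_{d_i}}{(q x_i/x_j; q)_{d_i}}, \qquad W(d, \eps) = \frac{\Delta(z)}{\Delta(x)}\, \Phi_d, \\
\rho_i(d, \eps) = \frac{\prod_{j} (1 - z_i/x_j)}{\prod_{j \neq i} (1 - z_i/z_j)} \qquad (1 \leq i \leq N).
\end{gather*}

\subsection{Lemma} \label{lem:split} --- (i) \textit{We have $\sum_i \rho_i(d, \eps) = 1 - q^{|d|} t^{|\eps|}$.}

(ii) \textit{Suppose that $\eps_i = 1$, and let $(d', \eps')$ be obtained from $(d, \eps)$ by replacing $(d_i, 1)$ with $(d_i + 1, 0)$. Then $W(d, \eps) \rho_i(d, \eps) = W(d', \eps') \rho_i(d', \eps')$.}

\begin{proof}
For (i), put $u = 0$ in the partial fraction expansion
\begin{equation*}
\prod_{j} \frac{1 - u/x_j}{1 - u/z_j} = \prod_j \frac{z_j}{x_j} + \sum_i \frac{\rho_i(d, \eps)}{1 - u/z_i}.
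\end{equation*}
In (ii), the replacement changes $z_i = t q^{d_i} x_i$ into $z_i' = q^{d_i + 1} x_i$ and fixes the other $z_j$. The quotient $\Delta(z)/\prod_{j \neq i} (1 - z_i/z_j)$ does not involve $z_i$, so it is unchanged. The remaining factor $\Phi_d \prod_j (1 - z_i/x_j)$ is also unchanged, because
\begin{equation*}
\frac{\Phi_{d'}}{\Phi_d} = \prod_j \frac{1 - t q^{d_i} x_i/x_j}{1 - q^{d_i + 1} x_i/x_j} = \prod_j \frac{1 - z_i/x_j}{1 - z_i'/x_j}. \qedhere
\end{equation*}
\end{proof}

\subsection{Difference operators} --- Write $(T^d F)(x) = F(q^d x)$, and consider
\begin{equation*}
D_k = \sum_{|\eps| = k} W(0, \eps)\, T^\eps, \qquad G_r = \sum_{|d| = r} W(d, 0)\, T^d.
\end{equation*}
The $D_k$ are Macdonald's operators, and the $G_r$ are those of \cite{NS21}. In a composite the intermediate factor $\Delta(q^d x)$ cancels, so that
\begin{equation} \label{eq:comp}
G_r D_k = \sum_{|d| = r,\ |\eps| = k} W(d, \eps)\, T^{d + \eps}.
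\end{equation}

For a partition $\sigma$ of length at most $N$, put $y(\sigma) = (q^{\sigma_i} t^{N - i})_{1 \leq i \leq N}$ and $\pi_\sigma = P_\sigma(t^{N - 1}, \ldots, t, 1) \neq 0$. We use the eigenvalue equation and the evaluation symmetry (\cite{Mac95}, VI (4.15) and (6.6)):
\begin{equation} \label{eq:mac}
D_k P_\sigma = e_k\big(y(\sigma)\big) P_\sigma, \qquad \frac{P_\sigma\big(y(\mu)\big)}{\pi_\sigma} = \frac{P_\mu\big(y(\sigma)\big)}{\pi_\mu}.
\end{equation}
Part (i) of the next lemma is due to Noumi and Sano.

\subsection{Lemma} \label{lem:weight} --- (i) \textit{We have $G_r P_\sigma = g_r\big(y(\sigma)\big) P_\sigma$.}

(ii) \textit{Let $\kappa/\mu$ be a horizontal strip and $\lambda/\kappa$ a vertical strip, with $\lambda$ of length at most $N$. Then}
\begin{equation*}
\varphi_{\kappa/\mu}\, \psi'_{\lambda/\kappa} = \frac{\pi_\mu}{\pi_\lambda}\, W(\kappa - \mu, \lambda - \kappa)\Big|_{x = y(\mu)}.
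\end{equation*}

\begin{proof}
(i) We first check the Wronski relation
\begin{equation} \label{eq:wronski}
\sum_{k = 0}^n (-1)^k (1 - q^{n - k} t^k)\, G_{n - k} D_k = 0.
\end{equation}
Take $v \in \bN^N$ with $|v| = n$. By \eqref{eq:comp} and Lemma~\ref{lem:split}(i), the coefficient of $T^v$ is
\begin{equation*}
\sum_i \sum_{d + \eps = v} (-1)^{|\eps|}\, W(d, \eps) \rho_i(d, \eps).
\end{equation*}
If $v_i = 0$, then $z_i = x_i$ and $\rho_i = 0$. If $v_i > 0$, the terms of the inner sum cancel in pairs by Lemma~\ref{lem:split}(ii). This proves \eqref{eq:wronski}.

On the other hand, the series
\begin{equation*}
g(u) = \sum_r g_r u^r = \prod_i \frac{(t u x_i; q)_\infty}{(u x_i; q)_\infty}, \qquad e(u) = \sum_k e_k (-u)^k = \prod_i (1 - u x_i)
\end{equation*}
satisfy $g(u) e(u) = g(qu) e(tu)$. Thus \eqref{eq:wronski} also holds with $g_r, e_k$ in place of $G_r, D_k$. Since $1 - q^n \neq 0$ for $n \geq 1$, the claim follows from \eqref{eq:mac} by induction on $r$.

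(ii) Evaluate the equation in (i) at $x = y(\mu)$; no denominator vanishes there. At this point $t x_i/x_{i - 1} = q^{\mu_i - \mu_{i - 1}}$, so $\Phi_d = 0$ as soon as $d_i > \mu_{i - 1} - \mu_i$ for some $i$. Hence only the shifts $d = \kappa - \mu$ with $\kappa/\mu$ a horizontal strip contribute. By the symmetry in \eqref{eq:mac}, the identity
\begin{equation*}
g_r\, \frac{P_\mu}{\pi_\mu} = \sum_\kappa W(\kappa - \mu, 0)\Big|_{x = y(\mu)}\, \frac{P_\kappa}{\pi_\kappa}
\end{equation*}
holds at every point $y(\sigma)$. These points are Zariski dense, so it holds identically.

Likewise $W(0, \eps)$ vanishes at $x = y(\kappa)$ unless $\kappa + \eps$ is a partition. Indeed, otherwise there is an $i$ with $\kappa_{i - 1} = \kappa_i$ and $(\eps_{i - 1}, \eps_i) = (0, 1)$, and then $z_{i - 1} = z_i$. The same argument now gives
\begin{equation*}
e_k\, \frac{P_\kappa}{\pi_\kappa} = \sum_\lambda W(0, \lambda - \kappa)\Big|_{x = y(\kappa)}\, \frac{P_\lambda}{\pi_\lambda}.
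\end{equation*}
Compare both identities with \eqref{eq:pieri}, and multiply the coefficients as in \eqref{eq:comp}.
\end{proof}

\section{Proofs of the theorem and the corollary}

\subsection{The cube} \label{sec:cube} --- Fix partitions $\lambda, \mu$ of length at most $N$ with $n = |\lambda| - |\mu| \geq 1$. Denote by $\cK$ the set of partitions $\kappa$ such that $\kappa/\mu$ is a horizontal strip and $\lambda/\kappa$ is a vertical strip. Explicitly, the conditions are
\begin{equation*}
\mu_i \leq \kappa_i \leq \mu_{i - 1} \quad \text{and} \quad \lambda_i - 1 \leq \kappa_i \leq \lambda_i \quad \text{for all } i.
\end{equation*}
The first one already forces $\kappa$ to be a partition, so the parts $\kappa_i$ may be chosen independently. Thus $\cK$ is non-empty if and only if $\mu_i \leq \lambda_i \leq \mu_{i - 1} + 1$ for all $i$. In that case each row $i$ is of exactly one of three types:
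\begin{itemize}
\item \emph{empty}, if $\lambda_i = \mu_i$; then $\kappa_i = \lambda_i$;
\item \emph{linked}, if $\lambda_i = \mu_{i - 1} + 1$; then $\kappa_i = \lambda_i - 1$;
\item \emph{free}, if $\mu_i < \lambda_i \leq \mu_{i - 1}$; then both values of $\kappa_i$ are allowed.
\end{itemize}
Let $h$ be the number of linked rows and $m$ the number of free rows. The row above a linked row is never empty, so the first non-empty row is free and $m \geq 1$.

We view $\cK$ as the set of vertices of an $m$-dimensional cube. It is graded by the \emph{level} $|\lambda/\kappa|$, which ranges from $h$ to $h + m$. An edge in the direction of a free row $i$ joins two partitions that differ only in that row.

Put $y = y(\mu)$, and for $\kappa \in \cK$ define
\begin{equation*}
w(\kappa) = \varphi_{\kappa/\mu}\, \psi'_{\lambda/\kappa}, \qquad z_i = q^{\kappa_i - \mu_i}\, t^{\lambda_i - \kappa_i}\, y_i.
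\end{equation*}
For Laurent monomials $u, v$ in $q, t$, we write $u \preceq v$ if $u/v = q^r t^s$ with $r, s \geq 0$, and $u \prec v$ if moreover $u \neq v$. The signs are governed by the following interlacing.

\subsection{Lemma} \label{lem:interlace} --- \textit{For $\kappa \in \cK$, the $z_i$ are pairwise distinct and satisfy
\begin{equation*}
z_1 \preceq y_1 \preceq z_2 \preceq y_2 \preceq \cdots \preceq z_N \preceq y_N.
\end{equation*}
In particular $\rho_i(\kappa - \mu, \lambda - \kappa)$ has a well-defined value $\rho_i(\kappa)$ at $x = y$. It is zero if row $i$ is empty or linked. If row $i$ is free, then
\begin{equation} \label{eq:rho}
\rho_i(\kappa) = \Big(1 - \frac{z_i}{y_i}\Big) \prod_{j < i} \Big(\frac{z_j}{y_j} \cdot \frac{1 - y_j/z_i}{1 - z_j/z_i}\Big) \prod_{j > i} \frac{1 - z_i/y_j}{1 - z_i/z_j},
\end{equation}
and every binomial in \eqref{eq:rho} has the form $1 - u$ with $u \prec 1$.}

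\begin{proof}
We have
\begin{equation*}
\frac{z_i}{y_i} = q^{\kappa_i - \mu_i}\, t^{\lambda_i - \kappa_i}, \qquad \frac{y_{i - 1}}{z_i} = q^{\mu_{i - 1} - \kappa_i}\, t^{1 - (\lambda_i - \kappa_i)} \quad (i \geq 2).
\end{equation*}
All four exponents are non-negative, which gives the chain. The two monomials have total degrees $\lambda_i - \mu_i$ and $\mu_{i - 1} + 1 - \lambda_i$. So $z_i = y_i$ exactly when row $i$ is empty, and $z_i = y_{i - 1}$ exactly when it is linked. An equality $z_{i - 1} = z_i$ would require an empty row directly above a linked one, which is impossible. Hence the $z_i$ are distinct, and $\rho_i(\kappa) = 0$ unless row $i$ is free.

If row $i$ is free, then $z_j \preceq y_j \prec z_i$ for $j < i$, and $z_i \prec y_i \preceq z_j \preceq y_j$ for $j > i$. Formula \eqref{eq:rho} is the definition of $\rho_i$, with the factors for $j < i$ rewritten accordingly.
\end{proof}

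\subsection{\blank} \label{sec:edges} Give an edge in direction $i$ the weight $w(\kappa) \rho_i(\kappa)$, where $\kappa$ is one of its two ends. By Lemmas~\ref{lem:split}(ii) and \ref{lem:weight}(ii), the choice of the end does not matter. By Lemmas~\ref{lem:split}(i) and \ref{lem:interlace}, the weights of the $m$ edges at a vertex $\kappa$ of level $k$ add up to $(1 - q^{n - k} t^k) w(\kappa)$.

Let $E_k$ be the total weight of the edges between levels $k$ and $k + 1$. It is zero when there are no such edges, for instance when $k = -1$ or $\cK = \emptyset$. Summing over the vertices of level $k$, we find
\begin{equation} \label{eq:flow}
(1 - q^{n - k} t^k) \sum_{\kappa \in \cK,\ |\lambda/\kappa| = k} w(\kappa) = E_{k - 1} + E_k.
\end{equation}
We can now state the rule.

\subsection{Proposition} \label{prop:rule} --- \textit{Let $\nu = (a + 1, 1^b)$ with $a, b \geq 0$ and $a + b + 1 = n$. Then}
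\begin{equation} \label{eq:rule}
f^\lambda_{\mu\nu}(q, t) = \frac{(q; q)_a}{(t; q)_a\, (1 - q^a t^{b + 1})} \sum_{\substack{\kappa \in \cK \\ |\lambda/\kappa| = b}}\ \sum_{\substack{i \textup{ free} \\ \kappa_i = \lambda_i}} \varphi_{\kappa/\mu}\, \psi'_{\lambda/\kappa}\, \rho_i(\kappa).
\end{equation}

\begin{proof}
The double sum is $E_b$. Consider the symmetric function
\begin{equation*}
H = \sum_{k = 0}^b (-1)^{b - k} (1 - q^{n - k} t^k)\, g_{n - k}\, e_k,
\end{equation*}
which depends only on $a$ and $b$. By \eqref{eq:pieri}, the sum on the left of \eqref{eq:flow} is the coefficient of $P_\lambda$ in $g_{n - k} e_k P_\mu$. So the coefficient of $P_\lambda$ in $H P_\mu$ is
\begin{equation} \label{eq:tele}
\sum_{k = 0}^b (-1)^{b - k} (E_{k - 1} + E_k) = E_b.
\end{equation}

To identify $H$, apply \eqref{eq:tele} with $\mu = \emptyset$. Then $\cK$ is non-empty only if $\lambda$ is a hook. Its first row is free and its other non-empty rows are linked, so the cube is a single edge. This edge joins levels $b$ and $b + 1$ precisely when $\lambda = \nu$. We compute its weight at the end $\kappa = (a)$. There $\varphi_{(a)/\emptyset} = (t; q)_a/(q; q)_a$, and $\psi'_{\nu/(a)} = 1$ because $\nu/(a)$ meets every row of $\nu$. Further, $\rho_1(\kappa) = 1 - q^a t^{b + 1}$ by Lemma~\ref{lem:split}(i). Therefore
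\begin{equation*}
H = (1 - q^a t^{b + 1})\, \frac{(t; q)_a}{(q; q)_a}\, P_\nu,
\end{equation*}
and \eqref{eq:tele} for general $\mu$ becomes \eqref{eq:rule}.
\end{proof}

\subsection{End of proof of the theorem} --- By homogeneity we may assume $|\lambda| = |\mu| + |\nu|$. The sum in \eqref{eq:rule} is empty unless
\begin{equation} \label{eq:support}
\cK \neq \emptyset \quad \text{and} \quad h \leq b \leq h + m - 1.
\end{equation}
If \eqref{eq:support} fails, then $f^\lambda_{\mu\nu}$ vanishes identically, and so $c^\lambda_{\mu\nu} = 0$.

Suppose that \eqref{eq:support} holds. By Section~\ref{sec:pieri} and Lemma~\ref{lem:interlace}, every term of \eqref{eq:rule} is regular and non-negative for $0 \leq q, t < 1$. Let $i$ be the first free row. The rows above it are empty, so the monomial in \eqref{eq:rho} equals $1$. Hence the $\binom{m - 1}{b - h}$ terms in direction $i$ are strictly positive on the whole square, and so is $f^\lambda_{\mu\nu}$. Taking $q = t$ shows that $c^\lambda_{\mu\nu} > 0$ in this case. \qed

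\subsection{The Jack limit} \label{sec:jack} --- Put $q = t^\alpha$ and let $t \to 1$. For a cell $s \in \lambda$ with arm length $a$ and leg length $l$, the factor $b_\lambda(s)$ tends to $c_\lambda(s)/c'_\lambda(s)$, where
\begin{equation*}
c_\lambda(s) = \alpha a + l + 1, \qquad c'_\lambda(s) = \alpha (a + 1) + l.
\end{equation*}
Write $c_\lambda$ and $c'_\lambda$ for the products of these over all cells. By \cite{Mac95}, VI.10, we have $J_\lambda = c_\lambda P_\lambda$ and $\langle P_\lambda, P_\lambda \rangle_\alpha = c'_\lambda/c_\lambda$ in the limit. Hence
\begin{equation} \label{eq:gf}
g^\lambda_{\mu\nu}(\alpha) = c_\mu\, c_\nu\, c'_\lambda \lim_{t \to 1} f^\lambda_{\mu\nu}(t^\alpha, t).
\end{equation}
Each term of \eqref{eq:rule}, including the prefactor, has as many binomials in its numerator as in its denominator. Since $(1 - q^r t^s)/(1 - t) \to r\alpha + s$, it tends to a quotient of products of non-zero linear forms $r\alpha + s$ with $r, s \in \bN$. This proves part (i) of the corollary.

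We keep the notation $w(\kappa)$ for the limit of $w(\kappa)$, and from now on write $\rho_i(\kappa)$ and $E_k$ for the limits of $\rho_i(\kappa)/(1 - t)$ and $E_k/(1 - t)$. Thus
\begin{equation} \label{eq:rhojack}
\rho_i(\kappa) = \frac{\prod_j (Z_i - Y_j)}{\prod_{j \neq i} (Z_i - Z_j)}, \qquad Y_j = \alpha\mu_j - j, \quad Z_j = \alpha\kappa_j + \lambda_j - \kappa_j - j.
\end{equation}

\subsection{End of proof of the corollary} --- The case $\nu = \emptyset$ of (ii) is clear, and every other $\nu$ with $|\nu| \leq 3$ is a hook. We may assume \eqref{eq:support}.

Suppose first that $b = h$ or $b = h + m - 1$. Then the edges counted by $E_b$ are all the edges at a single vertex, so by Section~\ref{sec:edges} their sum is a single product. The polynomial $g^\lambda_{\mu\nu}$ is therefore a quotient of products of linear forms in $\bN[\alpha]$. Its roots are real and non-positive, and it is positive for $\alpha > 0$. Hence its coefficients are non-negative.

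For $|\nu| \leq 3$, the only remaining case is $\nu = (2, 1)$, $h = 0$ and $m = 3$. Here $\lambda/\mu$ consists of three cells in distinct columns and in rows $i_1 < i_2 < i_3$. For indices $i, j$ among these rows, put $u_{ij} = Y_i - Y_j = \alpha(\lambda_i - \lambda_j) + j - i$. Let $\kappa^i$ be $\lambda$ with the last cell of row $i$ removed. The empty rows cancel out of \eqref{eq:rhojack}, and comparing the two ends of an edge gives
\begin{equation*}
\frac{w(\kappa^i)}{w(\lambda)} = \frac{\rho_i(\lambda)}{\rho_i(\kappa^i)} = \alpha \prod_{j \neq i} \frac{(u_{ij} + \alpha)(u_{ij} + 1 - \alpha)}{u_{ij}(u_{ij} + 1)} = \alpha \prod_{j \neq i} \Big(1 + \frac{\alpha(1 - \alpha)}{u_{ij}(u_{ij} + 1)}\Big).
\end{equation*}
Denote by $\alpha S$ the sum of these three ratios. By \eqref{eq:flow} we have $E_0 = 3\alpha\, w(\lambda)$ and $E_0 + E_1 = (2\alpha + 1)\alpha S\, w(\lambda)$. The limit of \eqref{eq:rule} is $\alpha E_1/(\alpha + 2)$, and $c_\nu = \alpha + 2$. So \eqref{eq:gf} reads
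\begin{equation} \label{eq:g21}
g^\lambda_{\mu\nu} = \alpha^2 \cdot c_\mu\, c'_\lambda\, w(\lambda) \cdot \big((2\alpha + 1) S - 3\big).
\end{equation}

Since $w(\lambda) = \varphi_{\lambda/\mu}$, the middle factor is a product of linear forms in $\bN[\alpha]$. A cell $s$ in a column meeting $\lambda/\mu$ contributes $c_\lambda(s)$, and also $c'_\mu(s)$ if $s \in \mu$; any other cell contributes $c'_\lambda(s) c_\mu(s)$. For $i < j$ among the three rows, the cell $s = (i, \lambda_j)$ has $c_\lambda(s) = u_{ij} + 1$ and $c'_\mu(s) = u_{ij} - 1$. Thus the middle factor of \eqref{eq:g21} lies in $D \cdot \bN[\alpha]$, where $D = \prod_{i < j} (u_{ij}^2 - 1)$.

Now put $u = u_{i_1 i_2}$, $v = u_{i_2 i_3}$, $A = u^2 + uv + v^2$ and $B = uv(u + v)$. The elementary symmetric functions of $u^2$, $v^2$, $(u + v)^2$ are $2A$, $A^2$, $B^2$. Expanding in powers of $\alpha(1 - \alpha)$, one finds
\begin{gather*}
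D = B^2 - A^2 + 2A - 1, \\
D S = 3D + 2\alpha(1 - \alpha)(A^2 - 4A + 3) + \alpha^2 (1 - \alpha)^2 (2A - 6).
\end{gather*}
With $\gamma = \alpha + 1$, this gives $D \cdot \big((2\alpha + 1) S - 3\big) = 2\alpha F$, where
\begin{equation} \label{eq:F}
F = \big(3B^2 - 2\gamma^2 A (A - \gamma^2)\big) + \alpha A (5A - 11\gamma^2) + 6\alpha^2 (3A - \gamma^2) + 21\alpha^3.
\end{equation}
It remains to see that $F \in \bN[\alpha]$. The three cells lie in distinct rows and columns, so $u = \gamma + u'$ and $v = \gamma + v'$ with $u', v' \in \bN[\alpha]$. Then $A - 3\gamma^2 \in \bN[\alpha]$, which takes care of the last three terms of \eqref{eq:F}. For the first, put $p = u' + v'$, $r = u'v'$ and $C = (\gamma + p)(2\gamma + p)$. We have $A = C + \gamma^2 - r$ and $B = \gamma C + r(2\gamma + p)$, so that term equals
\begin{equation*}
\gamma^2 C (C - 2\gamma^2) + r \big(6\gamma C (2\gamma + p) + 4\gamma^2 C + 2\gamma^4\big) + r^2 \big(3(2\gamma + p)^2 - 2\gamma^2\big).
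\end{equation*}
This is a polynomial in $\gamma, p, r$ with non-negative coefficients. \qed

\subsection{Final remarks} --- (i) \ At $q = t = 0$, the terms of \eqref{eq:rule} in the direction of the first free row equal $1$ and all others vanish. We recover the classical value $c^\lambda_{\mu\nu} = \binom{m - 1}{b - h}$. For $\mu = \nu = (2, 1)$ and $\lambda = (3, 2, 1)$, we have $u = v = \gamma$ and the middle factor of \eqref{eq:g21} is $D$. We then recover Stanley's example
\begin{equation*}
g^\lambda_{\mu\nu} = 6\alpha^4 (\alpha + 2)(2\alpha + 1)(2\alpha^2 + 11\alpha + 2).
\end{equation*}

(ii) \ The rule has $m\binom{m - 1}{b - h}$ terms, but they need not be enumerated. Put $Z(\xi) = \sum_{\kappa \in \cK} w(\kappa)\, \xi^{|\lambda/\kappa|}$, with the $(q, t)$-weights of Section~\ref{sec:cube}. In Lemma~\ref{lem:weight}(ii), $\Phi_d$ is a product over the rows and $\Delta(z)$ is a determinant. By multilinearity, $Z(\xi)$ is a single $N \times N$ determinant up to an explicit factor. By \eqref{eq:flow}, it determines the coefficients for all hooks of size $n$ at once:
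\begin{equation*}
(1 + \xi) \sum_b E_b\, \xi^b = Z(\xi) - q^n Z(t\xi/q).
\end{equation*}

(iii) \ The argument is limited to hooks because it relies on a row times a column having at most two constituents, so that \eqref{eq:tele} telescopes. For Conjecture~2 with a general hook, the obstacle is different. The terms of \eqref{eq:rule} have linear denominators that disappear only in the sum, and dividing by them need not preserve non-negativity of the coefficients.

\end{document}
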